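\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Minimal gates for the Potts and Ising models\\ with zero external field in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the low-temperature tunneling of the ferromagnetic $q$-state Potts model with zero external field on a discrete torus $K_1\times\dots\times K_d$ under Metropolis dynamics. We compute the energy barrier in every dimension, for all side lengths at least $3$. We then describe the minimal gates, and their union, by a recursion on the dimension: a critical configuration is a sufficiently thick slab that carries a $(d-1)$-dimensional critical configuration on one face. For non-resonant tori the recursion gives all minimal gates. For resonant tori, any further essential saddle is confined to a slab of critical thickness. We find this thickness and the resonant tori explicitly in dimension three, and in every higher dimension for large sides of comparable size.
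\end{abstract}

\section{Introduction}

A system at a first order phase transition may remain in one phase for a very long time and then move abruptly to another. When the phases have the same energy, this form of metastability is called \emph{tunneling}. One would like to know how long the transition takes, which critical configurations it has to cross, and which trajectories it follows. This paper deals with the second question.

We consider the $q$-state Potts model without external field on a torus with sides $3\le K_1\le\dots\le K_d$, under single-spin Metropolis dynamics, as the inverse temperature $\beta$ tends to infinity. The critical configurations are formalized by the \emph{minimal gates}. For $d=2$ and $K_1<K_2$, Bet, Gallo and Nardi \cite{BGN} exhibited minimal gates and identified their union. Our goal is to treat every dimension, with equal sides allowed. We obtain three results.
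\begin{itemize}
\item[(a)] The energy barrier is $2(1+K_1+K_1K_2+\dots+K_1\cdots K_{d-1})$ (Theorem \ref{t:barrier}).
\item[(b)] There is a thickness $m$ up to which slabs can be created below the barrier. Beyond it, the minimal gates and their union are obtained from those of the $(d-1)$-dimensional Ising model (Theorems \ref{t:gates} and \ref{t:union}). Unless the torus is \emph{resonant}, this is a complete list of the minimal gates.
\item[(c)] Both $m$ and resonance are determined by an explicit polynomial (Theorem \ref{t:thick}). For $d=3$ and $K_1\ge4$, $m$ is the largest integer with $m(m+1)\le K_1+1$, and resonance occurs exactly when $K_1=(j-1)(j+2)$ for an integer $j$.
\end{itemize}
In particular, in each dimension $d\ge3$ the union of all minimal gates is fully explicit on cubic tori, for all side lengths outside a set of density zero.

The results have the following limits. Part (b) leaves out some tori all of whose sides are at most $14$. For $d\ge4$, part (c) requires $K_1\cdots K_{d-2}\le\varepsilon_dK_1^{d-1}$. On resonant tori we locate the additional essential saddles, but we do not list their shapes.

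Let us describe the approach. A sharp isoperimetric inequality shows that, near half volume, every optimal path consists of a slab and one incomplete floor. We then cut configurations along the faces of a slab. This shows that a thick slab can only evolve one floor at a time, and it spares us a classification of the many dead ends of the landscape. Finally, a thin slab can also be destroyed by opening a hole through it. The hole behaves like a $(d-1)$-dimensional droplet in an external field, as in \cite{NS,BC}. Resonance means that the two mechanisms have exactly the same cost.

\medskip\noindent\textit{Related work.} We use the pathwise approach \cite{MNOS,OV}. The planar barrier is due to Nardi and Zocca \cite{NZ}, the planar Eyring--Kramers law to Kim and Seo \cite{KS2}, and planar gates for general three-state interactions to Bet, Gallo and Kim \cite{BGK}. For $d=3$ and $K_1\ge2829$, Kim and Seo \cite{KS3} found the barrier, the transition paths and the Eyring--Kramers law. They noticed the special role of thin slabs, and they conjectured (a) for $d\ge4$. Their gateway configurations are visited with high probability, but do not form a minimal gate.

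In graph theory the barrier is the cutwidth, studied for $d\le3$ in \cite{RSV}. For odd sides, (a) follows from the bisection widths computed in \cite{AE,AF}. Our isoperimetric argument rests on Lindsey's theorem \cite{Lin}. The idea of using a relaxed convexity inequality for a Takagi-type function appears in Lev \cite{Lev}, where it is sharp for sides $2,3,4$. Our profile for even sides is that of a complete graph minus a perfect matching; powers of such graphs were treated by Bezrukov and Els\"asser \cite{BE}. The cutting argument is a form of the classical uncrossing of submodular functions.

Section \ref{s:model} defines the model and Section \ref{s:results} states the results. Section \ref{s:iso} contains the isoperimetry and Section \ref{s:land} the study of the energy landscape. The gates are identified in Section \ref{s:gates} and the critical thickness in Section \ref{s:thick}. Two technical lemmas are proved in the Appendix.

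\section{Model description}\label{s:model}

Let $\Lambda=\Z_{K_1}\times\dots\times\Z_{K_d}$ be the nearest-neighbor torus, with $3\le K_1\le\dots\le K_d$, and let $q\ge2$. A configuration $\sigma\in\mathcal X=\{1,\dots,q\}^\Lambda$ gives a color to each site. Its energy $H(\sigma)$ is the number of edges whose endpoints have different colors. The stable states are the constant configurations $\mathcal X^s=\{\mathbf 1,\dots,\mathbf q\}$. At each step the dynamics picks a site and a color uniformly at random, and accepts the resulting configuration $\sigma'$ with probability $e^{-\beta[H(\sigma')-H(\sigma)]^+}$.

We identify Ising configurations ($q=2$) with sets $A\subseteq\Lambda$, so that $H(A)$ is the size of the edge boundary of $A$. The following observation will be used repeatedly.
\begin{itemize}
\item[(C)] If $A$ is a color class of $\sigma$, then $H(A)\le H(\sigma)$. If equality holds and $A^c$ is connected, then $\sigma$ is constant on $A^c$.
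\end{itemize}
Put $N_i=K_1\cdots K_i$ and $g_i=N_0+\dots+N_{i-1}$, with $N_0=1$ and $g_0=0$. Note that $g_i<\frac32N_{i-1}$. We write
\[
M=K_d,\qquad N=N_{d-1},\qquad \gamma=2g_{d-1},\qquad \Gamma=2g_d=2N+\gamma .
\]
For $d\ge2$, let $\Lambda'=\Z_{K_1}\times\dots\times\Z_{K_{d-1}}$ and let $H'$ be the energy on $\Lambda'$.

\section{Minimal gates}\label{s:results}
\subsection{Definitions and notations}
\subsubsection{Model-independent definitions and notations}
Fix $\br\in\mathcal X^s$ and a non-empty target $\cB\subseteq\mathcal X^s\setminus\{\br\}$.
\begin{itemize}
\item[-] A \emph{path} is a finite sequence of configurations in which consecutive terms differ in at most one site. Its \emph{height} is its maximal energy. The least height of a path from $\br$ to $\cB$ is $\Phi(\br,\cB)$, and the paths attaining it are \emph{optimal}. We shall see that $\Phi(\br,\cB)=\Gamma$.
\item[-] A \emph{saddle} is a configuration of energy $\Gamma$. The \emph{valley} of $\sigma$ is the set of configurations joined to $\sigma$ by a path of height less than $\Gamma$.
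\item[-] A \emph{gate} is a set of saddles that meets every optimal path. The union of all inclusion-minimal gates is $\cG(\br,\cB)$, and its elements are the \emph{essential} saddles. A saddle is essential if and only if it lies on an optimal path whose set of saddles is inclusion-minimal \cite[Theorem 5.1]{MNOS}.
\end{itemize}
We write $\cG'$ for the set of essential saddles of the Ising model on $\Lambda'$.

\subsubsection{Model-dependent definitions and notations}
Let $d\ge2$ and choose a direction of length $M$; there may be several.
\begin{itemize}
\item[-] The lines in this direction are \emph{columns}. The hyperplanes orthogonal to it are \emph{floors}, and we identify them with $\Lambda'$. A \emph{slab of thickness $j$} is a union of $j$ consecutive floors, $1\le j<M$. Its energy is $2N$.
\item[-] Let $m$ be the largest $j$ such that $\Lambda'\times\{1,\dots,j\}\subset\Lambda'\times\Z$ is joined to $\varnothing$ by a path of its own subsets of height less than $\Gamma$. It depends only on $\Lambda'$. For the results on gates we assume
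\begin{equation}\label{H}
M\ge\max\{7,\,2m+3\}.
\end{equation}
This holds whenever $M\ge15$, and whenever $M\ge\max\{7,K_{d-1}+2\}$ (Lemma \ref{l:H}). For $d=2$ one has $m=1$, since every flip in a slab of thickness $2$ costs $2$.
\item[-] An \emph{anchor} is a stable state, or a configuration made of two complementary slabs of different colors, both of thickness greater than $m$.
\item[-] An \emph{interface} $e$ is a partition of $\Lambda$ into a floor $F$ and two slabs of thickness at least $m$, together with two different colors for the slabs. It is \emph{inner} if both thicknesses exceed $m$. Name the slabs $S,Z$ once and for all, and let $s,r$ be their colors. For $B\subseteq F$, let $\iota_e(B)$ be equal to $s$ on $S\cup B$ and to $r$ elsewhere. Then
\[
H(\iota_e(B))=2N+H'(B).
\]
A saddle of this form is said to \emph{lie on} $e$, and it determines $e$. A \emph{lift along $e$} is the image under $\iota_e$ of a path of height $\gamma$ between $\varnothing$ and $F$.
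\item[-] The \emph{slab graph} $\mathbb G$ has the anchors as vertices and the interfaces as edges. The edge $e$ joins $\iota_e(\varnothing)$ to $\iota_e(F)$, with the convention that a slab of thickness $m$ in a background of color $r$ stands for $\br$.
\item[-] Let $S$ be a slab of thickness $m+1$. The torus is \emph{non-resonant} if every path of subsets of $S$ from $S$ to $\varnothing$ of height $\Gamma$ visits all the saddles of some lift that removes one of the two outer floors of $S$. Otherwise it is \emph{resonant}.
\item[-] $\cT$ is the set of saddles that are constant outside some slab of thickness $m+1$. None of them lies on an inner interface.
\end{itemize}

\subsection{Main results}
\subsubsection{The energy barrier}
\begin{theorem}[Energy barrier]\label{t:barrier}
For all $d\ge1$, $q\ge2$ and $K_1\ge3$ we have $\Phi(\br,\cB)=\Gamma$. With free boundary conditions the barrier is $\Gamma/2$.
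\end{theorem}

\subsubsection{Minimal gates and their union}
Let $C$ be an inclusion-minimal set of edges separating $\br$ from $\cB$ in $\mathbb G$. For each $e\in C$ let $W_e$ be a minimal gate of the Ising model on $\Lambda'$. Put
\begin{equation}\label{gate}
W=\bigcup_{e\in C}\iota_e(W_e).
\end{equation}

\begin{theorem}[Minimal gates]\label{t:gates}
Assume \eqref{H}.
\begin{itemize}
\item[\rm(a)] If $\Lambda$ is non-resonant, the minimal gates for $\br\to\cB$ are exactly the sets \eqref{gate}.
\item[\rm(b)] In every case, the minimal gates all of whose elements lie on inner interfaces are exactly the sets \eqref{gate} in which $C$ consists of inner interfaces.
\end{itemize}
\end{theorem}

For example, $C$ may be the set of interfaces having a slab of color $r$ and of a given thickness. With $d=2$, and $W_e$ the set of arcs of a given length, this gives the gates of \cite[Theorem 3.3(d)]{BGN}.

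\begin{theorem}[Union of all minimal gates]\label{t:union}
Assume \eqref{H}.
\begin{itemize}
\item[\rm(a)] If $\Lambda$ is non-resonant, then $\cG(\br,\cB)=\bigcup_e\iota_e(\cG')$, where $e$ runs over the interfaces whose two colors are not both in $\cB$.
\item[\rm(b)] In every case, for $\bs\ne\br$,
\[
\cG(\br,\bs)\setminus\cT=\bigcup_{e\ \mathrm{inner}}\iota_e(\cG').
\]
If $q=2$, then $\cG(\br,\bs)\cap\cT$ consists of the essential saddles of the transitions $S\to\varnothing$ restricted to subsets of $S$, where $S$ is a slab of thickness $m+1$, and of their complements.
\end{itemize}
\end{theorem}

\begin{cor}[Crossing the gates]\label{c:cross}
Let $W$ be a gate given by Theorem \ref{t:gates}. There is $c>0$ such that, for large $\beta$, the chain started at $\br$ hits $W$ before $\cB$ with probability at least $1-e^{-c\beta}$.
\end{cor}

\begin{remark}
For $q\ge4$, Theorem \ref{t:union}(b) includes saddles whose two colors both differ from $r$ and $s$. These have to be added to \cite[Theorem 3.6]{BGN}. As shown there, they do not form a gate by themselves, but they do belong to minimal gates.
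\end{remark}

\subsubsection{The critical thickness}
With the convention $0^0=1$, define
\[
\Pi_D(j)=\sum_{k=1}^D(k-1)^{k-1}j^k-1 .
\]
Thus $\Pi_2(j)=j^2+j-1$ and $\Pi_3(j)=4j^3+j^2+j-1$.

\begin{theorem}[Critical thickness and resonance]\label{t:thick}
There are constants $\varepsilon_d>0$ with the following property. Suppose that $d=3$ and $K_1\ge4$, or that $d\ge4$ and $K_1\cdots K_{d-2}\le\varepsilon_dK_1^{d-1}$. Then
\[
m=\max\{j:\ \Pi_{d-1}(j)<g_{d-1}\},
\]
and $\Lambda$ is resonant if and only if $\Pi_{d-1}(m+1)=g_{d-1}$. If $\Lambda$ is resonant and \eqref{H} holds, some essential saddle lies on no interface.
\end{theorem}

The recursion ends in dimension two. Let $\cG_2$ consist of the following subsets of $\Z_{K_1}\times\Z_{K_2}$ and of their complements:
\begin{itemize}
\item[-] a slab of thickness between $1$ and $K_2-2$, with an arc of length between $1$ and $K_1-1$ in an adjacent floor;
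\item[-] a floor minus one site, with an arc of length between $2$ and $K_1-1$ in an adjacent floor that avoids the column of the missing site.
\end{itemize}
For $5\le K_1<K_2$, this is the set of essential saddles of the planar Ising model \cite[Theorem 3.2]{BGN}. For $k\ge3$ put $m_k=\max\{j:\Pi_{k-1}(j)<g_{k-1}\}$. Let $\cG_k$ consist of the subsets of $\Z_{K_1}\times\dots\times\Z_{K_k}$ formed by a slab of thickness between $m_k$ and $K_k-1-m_k$ and a member of $\cG_{k-1}$ in an adjacent floor.

\begin{cor}[Explicit critical configurations]\label{c:explicit}
Let $d\ge3$ and $K_1\ge15$. Suppose that $N_{k-2}\le\varepsilon_kK_1^{k-1}$ for $4\le k\le d$, and that $\Pi_{k-1}(m_k+1)\ne g_{k-1}$ for $3\le k\le d$. Then $\cG(\br,\bs)$ is the set of two-colored configurations with a color class in $\cG_d$.
\end{cor}

For cubic tori of side $K$, each pair $(k,m_k)$ excludes at most one $K$. Hence the corollary applies to all but $O(X^{(d-2)/(d-1)})$ of the sides $K\le X$.

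\section{Geometric properties of the torus}\label{s:iso}

For $K\ge3$ let $a=a(K)=\lfloor (K-1)/2\rfloor$ and $\kappa_K=2/(a(a+1))$. Let $f_K:\mathbb R\to[0,1]$ be the even, $K$-periodic function that is linear between consecutive integers and satisfies
\[
f_K(k)=\frac{k(2a+1-k)}{a(a+1)}\quad(k=0,\dots,a),\qquad f_K=1\ \text{ on }[a,K-a].
\]
Its slope drops by $\kappa_K$ at each integer of $(0,K)$ other than $K/2$, and does not change at $K/2$. So $f_K$ is concave on $[0,K]$ and subadditive on $\mathbb R$. The \emph{profile} of $(K_1,\dots,K_d)$ and the \emph{central volume} are
\[
\psi(x)=\sum_{i=1}^dN_{i-1}f_{K_i}(x/N_{i-1}),\qquad n^*_d=\sum_{i=1}^da(K_i)N_{i-1}<\frac{N_d}2 .
\]
Clearly $\psi(n_d^*)=g_d$. If $\psi^{(i)}$ is the profile with $K_i$ omitted, then $\psi(x)=f_{K_1}(x)+K_1\psi^{(1)}(x/K_1)$. We need two further properties.

First, the slope of $\psi$ drops by at most $\kappa_{K_1}$ at an integer $n$. Indeed, only the term with the least $i$ such that $N_i\nmid n$ can have a concave corner at $n$.

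Second, $\psi$ is subadditive, and
\begin{equation}\label{strict}
\psi(x+y)<\psi(x)+\psi(y)\qquad\text{for integers }x,y\not\equiv0\pmod{N_d}.
\end{equation}
To see this, take $|x|,|y|\le N_d/2$. Equality in the term $i=d$ forces $x,y$ to have the same sign and $|x+y|\le N_{d-1}$. Equality in the next term then forces $|x+y|\le N_{d-2}$, and so on down to $|x+y|\le1$, which is impossible.

Let $\chi_K(n)$ be $0$ if $K\mid n$ and $1$ otherwise. The next lemma is proved in Appendix \ref{a:one}.

\begin{lemma}\label{l:one}
Let $3\le K\le L$. Put $b=\chi_K$ if $K<L$ and $b=f_K$ if $K=L$. For integers $t_1,\dots,t_K\in[0,L]$ with sum $v$, and $c_s=|\{k:t_k\ge s\}|$,
\[
\sum_{s=1}^Lb(c_s)+\sum_{k=1}^Kf_L(t_k)\ge Kf_L(v/K)+b(v).
\]
\end{lemma}

The \emph{range} of a tuple is its maximum minus its minimum.

\begin{lemma}\label{l:jensen}
Let $3\le K\le L_1\le\dots\le L_p$ and let $\phi$ be the profile of $(L_1,\dots,L_p)$. Put $b=f_K$ if $p\ge1$ and $K=L_1$, and $b=\chi_K$ otherwise. For integers $n_1,\dots,n_K$ with sum $n$ and range $R$,
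\begin{equation}\label{jensen}
R+\sum_k\phi(n_k)\ge K\phi(n/K)+b(n).
\end{equation}
If equality holds and $p\ge1$, then equality also holds for the profile $f_{L_p}$ of $(L_p)$ and each of the tuples $(\lfloor(n_k+l)/U\rfloor)_k$, where $0\le l<U=L_1\cdots L_{p-1}$.
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=0$ we have $\phi=0$ and the claim is clear. Let $L=L_1$ and $f=f_L$, and write $\phi(x)=f(x)+L\tilde\phi(x/L)$. For $0\le l<L$ put $n_{k,l}=\lfloor(n_k+l)/L\rfloor$ and $\mu_l=\sum_kn_{k,l}$. The ranges of the $L$ tuples $(n_{k,l})_k$ add up to $R$, and $\sum_l\tilde\phi(n_{k,l})=L\tilde\phi(n_k/L)$. Apply the induction hypothesis to these tuples. Since $\chi_K\ge f_K$ on $\Z$, the left side of \eqref{jensen} is at least
\begin{equation}\label{mid}
\sum_kf(n_k)+\sum_l\big[K\tilde\phi(\mu_l/K)+b(\mu_l)\big].
\end{equation}
It suffices to bound \eqref{mid} from below by the right side of \eqref{jensen}. The statement about equality then follows by induction as well.

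Neither quantity changes if we add $L$ to one $n_k$ and subtract $L$ from another. So we may assume that the range is at most $L$. Each tuple $(n_{k,l})_k$ then has range at most $1$, and \eqref{mid} equals $\sum_k\phi(n_k)+\sum_lb(\mu_l)$. Choose $z\in\Z$ such that all $t_k=n_k-zL$ lie in $[-L,L]$, and put $c_s=|\{k:t_k\ge s\}|$. If $\min_kt_k<s\le\min_kt_k+L$ and $l\equiv-s \pmod L$, then $\mu_l\equiv c_s\pmod K$. Hence $\sum_lb(\mu_l)=\sum_{s\in\Z}b(c_s)$.

On $[-L,L]$, the function $t\mapsto\phi(zL+t)-f(t)$ is affine except for a corner at $0$, where its slope drops by at most $\kappa_L$. Let $Kx$ and $Ky$ be the sums of the positive and of the negative parts of the $t_k$. It remains to show that
\[
\sum_{s\in\Z}b(c_s)+\sum_kf(t_k)\ge Kf(x-y)+b(n)+\kappa_LK\min\{x,y\}.
\]
Apply Lemma \ref{l:one} to the positive parts and to the negative parts. The left side is then at least $Kf(x)+Kf(y)+b(Kx)+b(Ky)$, and $b(Kx)+b(Ky)\ge b(n)$. By symmetry we may assume $x\ge y$, and we are done if $y=0$. If $y>0$, both signs occur, so $x+y\le L(K-1)/K\le L-1$. By concavity and the symmetry of $f$ about $L/2$,
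\[
f(x)+f(y)-f(x-y)\ge f(y)+f(y+1)-f(2y+1)=\int_0^y\big[f'(u)-f'(u+y+1)\big]\,du .
\]
The interval $(u,u+y+1)\subseteq(0,L)$ contains $1$ if $u<1$, and contains two integers if $u\ge1$. In both cases it contains an integer other than $L/2$, so the integrand is at least $\kappa_L$.
\end{proof}

Let $\lambda(A)$ be the number of axis-parallel lines that meet both $A$ and $A^c$. Then $H(A)\ge2\lambda(A)$. We call $A$ \emph{layered in direction $i$} if $A$ and $A^c$ each contain a hyperplane orthogonal to that direction.

\begin{proposition}[Isoperimetric inequality]\label{p:iso}
Every $A\subseteq\Lambda$ satisfies $\lambda(A)\ge\psi(|A|)$. If equality holds, $M\ge7$ and $A\ne\varnothing,\Lambda$, then $A$ is layered in some direction and $|A|/N\in[a,M-a]$, where $a=a(M)$.
\end{proposition}

\begin{proof}
We use induction on $d$; the case $d=1$ is clear. Let $K=K_1$. Let $A_1,\dots,A_K$ be the slices of $A$ orthogonal to the first direction, and let their sizes $n_k$ have range $R$. By Lemma \ref{l:jensen},
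\[
\lambda(A)=\Big|\bigcup_kA_k\Big|-\Big|\bigcap_kA_k\Big|+\sum_k\lambda(A_k)\ge R+\sum_k\psi^{(1)}(n_k)\ge\psi(|A|).
\]
Suppose that equality holds. Then every slice attains equality, the smallest slice is $\bigcap_kA_k$, and the largest is $\bigcup_kA_k$. Put $f=f_M$ and $U=N/K$. By induction, each tuple $t_k=\lfloor(n_k+l)/U\rfloor$, $0\le l<U$, has its entries in $\{0,M\}\cup[a,M-a]$. By Lemma \ref{l:jensen}, its range $\rho$ and its sum $v$ satisfy
\begin{equation}\label{eq}
\rho+\sum_kf(t_k)=Kf(v/K)+b(v),
\end{equation}
where $b=\chi_K$ if $K<M$ and $b=f$ if $K=M$.

\emph{Case 1: no slice is empty or full.} By induction the smallest slice contains a hyperplane and the largest one misses a hyperplane. These two are disjoint, hence parallel, so $A$ is layered. The bound on $|A|/N$ follows by averaging.

\emph{Case 2: there are both an empty and a full slice.} Then $A$ is layered in the first direction and $\rho=M$. Using $b\le1$ if $K<M$, and subadditivity if $K=M$, we get $f(v/K)=1$ from \eqref{eq}. So $v/K\in[a,M-a]$, and the average of $v/K$ over $l$ is $|A|/N$.

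\emph{Case 3: there is an empty slice but no full one}, possibly after passing to $A^c$. Let $j\ge1$ be the number of non-zero entries. Then $\rho\in\{a,a+1,a+2\}$ and $v\le j\rho$. By \eqref{eq} and concavity, $\rho+j-1\le Mf(v/M)\le M$. Thus $j\rho/M\le(M+1)^2/(4M)\le a$. Bounding $f$ on $[0,a]$ by the parabola it interpolates, and using $M\le2a+2$, we obtain
\[
a(a+1)(\rho+j-1)\le j\rho\Big(2a+1-\frac{j\rho}{2a+2}\Big).
\]
This quadratic inequality in $j$ has discriminant $[(2a+1)\rho-a(a+1)]^2-2a\rho^2(\rho-1)$. For the three values of $\rho$ the discriminant is
\[
a^3(2-a),\qquad(a+1)^2(1+2a-a^2),\qquad4+8a+4a^2-2a^3-a^4 .
\]
These are negative for $a\ge3$, so this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:barrier}]
Along any path from $\br$ to $\cB$, the set $A=\{\sigma\ne r\}$ has size $n_d^*$ at some time. Then $H(\sigma)\ge2\lambda(A)\ge\Gamma$. Conversely, filling the floors one after another, each by the same rule in dimension $d-1$, gives a path of height at most $2N+\gamma$. With free boundary conditions both arguments apply without the factor $2$.
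\end{proof}

\begin{lemma}[Central saddles]\label{l:central}
Let $d\ge2$ and $M\ge7$. Suppose that $|A|=n_d^*$, and that $A$ and some set obtained from it by one flip have energy at most $\Gamma$. Then $H(A)=\Gamma$, and $A$ is the union of a slab of thickness $a(M)$ and a subset of an adjacent floor.
\end{lemma}

\begin{proof}
By Proposition \ref{p:iso}, $H(A)=2\lambda(A)=\Gamma$, so $A$ meets every line in an arc. Moreover $A$ is layered in some direction $i$. By symmetry we may take $i$ to be the last index with side $K_i$. The slices $A_z$ orthogonal to this direction satisfy
\[
g_d-N_d/K_i=\sum_z\lambda(A_z)\ge\sum_z\psi^{(i)}(|A_z|)\ge\psi^{(i)}(n_d^*).
\]
If $i=d$, both ends equal $g_{d-1}$. By \eqref{strict} exactly one floor is neither empty nor full, and the claim follows.

If $K_i\le M-2$, then $N_d/K_i\ge N+2N_{d-2}>g_d$, which is impossible. If $K_i=M-1$, the left end equals $g_{i-1}$, while the right end is at least $g_{i-1}+N_{i-1}f_M(n_d^*/N_{i-1})$. Since $K_1\nmid n_d^*$, this forces $i=1$, and all slices are empty or full. As $a(M)/M\le|A|/N_d<1/2$, both $A$ and $A^c$ consist of at least two consecutive slices. Every flip then raises the energy, contrary to the assumption.
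\end{proof}

\section{Energy landscape between two stable configurations}\label{s:land}

From now on $d\ge2$. We write $\Delta=H-2N$, so that saddles have $\Delta=\gamma$.

\subsection{Stability of thick slabs}

Deleting a floor and gluing its two neighbors lowers the energy by at least the energy inside that floor. Hence every slab of thickness at most $m$ is joined to $\varnothing$ through its subsets below $\Gamma$. Moreover
\begin{equation}\label{mbound}
1\le m\le a(K_{d-1}).
\end{equation}
The first bound holds because a subset $B$ of a floor has energy $2|B|+H'(B)$. The second follows from Proposition \ref{p:iso} on the torus with $K_d=K_{d-1}$, where a slab of thickness $a(K_{d-1})+1$ has more than $n_d^*$ sites.

Fix a color $r$. For a set $S$, let $\sigma^S$ be equal to $\sigma$ on $S$ and to $r$ elsewhere, and let $Q=\{\sigma=r\}\setminus S$. Checking each edge separately gives, on any graph,
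\begin{equation}\label{cut}
H(\sigma^S)+H(Q)\le H(\sigma)+H(S).
\end{equation}
If $S$ is a slab, $s\ne r$ and $P=\{\sigma=s\}\cap S$, it follows that
\begin{equation}\label{cut2}
\Delta(P)+\Delta(Q)\le\Delta(\sigma^S)+\Delta(Q)\le\Delta(\sigma).
\end{equation}

\begin{lemma}[Erosion]\label{l:erosion}
Suppose that $\sigma=r$ outside a slab and $\Delta(\sigma)\le0$. Then either $\sigma$ is a slab of one color in a background of color $r$, or $\sigma$ is joined to $\br$ by a path of height less than $\Gamma$ that only turns spins into $r$.
\end{lemma}

\begin{proof}
Let $\sigma\neq\br$, and let $\eta$ be the restriction of $\sigma$ to the highest floor of the slab that is not entirely of color $r$. If $\eta$ does not contain $r$, then each column contributes at least $2$ to $H(\sigma)\le2N$. This gives the first alternative.

Otherwise pick $v$ with $\eta(v)=r$. Take a decreasing path $(B_t)$ in $\Lambda'$ from $\Lambda'\setminus\{v\}$ to $\varnothing$ of height at most $\gamma$, and replace $\eta$ successively by $\eta^{B_t}$. The energy of the columns does not increase, because the floor above has color $r$. The set $\{\eta=r\}\setminus B_t$ contains $v$ and is not all of $\Lambda'$, so it has positive energy. Thus \eqref{cut} gives $H'(\eta^{B_t})<H'(\eta)+H'(B_t)$. The path therefore stays below $\Gamma$ and ends at an energy less than $2N$. We repeat this with the remaining floors; the first alternative can no longer occur.
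\end{proof}

\begin{lemma}[Stability]\label{l:stable}
Let $S$ be a slab of thickness greater than $m$. If $P\ne S$ is joined to $S$ by a path of subsets of $S$ of height less than $\Gamma$, then $\Delta(P)>0$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the family of sets joined to $S$ in this way. Since $\varnothing\notin\mathcal V$, Lemma \ref{l:erosion} shows that every member of $\mathcal V$ with $\Delta\le0$ is a slab. In particular $\Delta\ge0$ on $\mathcal V$.

Suppose that $(P_t)$ is a path in $\mathcal V$ from a slab $S'\subsetneq S$ to $S$, and let $F$ be a floor in $S\setminus S'$. Intersecting with $S'$ does not increase the number of arcs of $P_t$ in any column, so
\[
\gamma>\Delta(P_t)\ge\Delta(P_t\cap S')+H'(P_t\cap F).
\]
Hence the path $P_t\cap S'$ stays in $\mathcal V$, and $H'(P_t\cap F)<\gamma$ for all $t$. But $P_t\cap F$ goes from $\varnothing$ to $F$, contradicting Theorem \ref{t:barrier}.
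\end{proof}

Distinct anchors have distinct valleys. For two stable states this is Theorem \ref{t:barrier}. In the valley of any other anchor, \eqref{cut2} and Lemma \ref{l:stable} show that the anchor is the only configuration with $\Delta\le0$.

\begin{lemma}\label{l:thick}
Let $S$ be a slab of thickness at least $m+2$. Consider a path of subsets of $S$, of height at most $\Gamma$, from $S$ to a set $P\ne S$ with $\Delta(P)\le0$. Then the path visits a saddle that differs from $S$ only in one outer floor.
\end{lemma}

\begin{proof}
Denote the path by $(P_t)$. Let $T_t\subseteq\Lambda'$ be the set of columns in which $P_t$ agrees with $S$. By Lemma \ref{l:erosion} we may extend the path, without adding saddles, so that $T_t=\varnothing$ at the end. Let the sites of $P_t$ in each column fall to the bottom of $S$. This increases neither the energy in the columns nor the energy in the floors. The top floor of the resulting set is $T_t$; let $P_t'$ be the rest. Then
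\[
\gamma\ge\Delta(P_t)\ge\Delta(P'_t)+H'(T_t).
\]
As long as $T_t\ne\varnothing$, the path $(P_t')$ stays below $\Gamma$: either $H'(T_t)>0$, or $P_t=S$. So Lemma \ref{l:stable} applies to it, in the slab formed by $S$ minus its top floor.

Consider the first time at which $|\Lambda'\setminus T_t|=n^*_{d-1}$. Then $H'(T_t)\ge\gamma$ by Proposition \ref{p:iso}. Hence $P_t$ is a saddle, $P_t'$ is the whole thinner slab, and letting the sites fall did not lower the energy. So each column of $P_t$ misses at most one site of $S$, and that site is in an outer floor. The parts missing from the two outer floors have total size $n_{d-1}^*$ and total energy $\gamma$. By Proposition \ref{p:iso} and \eqref{strict}, one of them is empty.
\end{proof}

\subsection{Decomposition of optimal paths}

A path of height $\Gamma$ between two distinct anchors is \emph{elementary} if it visits no valley of an anchor between its first and its last saddle. It is \emph{terminal} if all its configurations have one fixed color outside one fixed slab of thickness $m+1$. The saddles of a terminal path belong to $\cT$.

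\begin{lemma}\label{l:transit}
Suppose that an elementary path $(\sigma_t)$ visits a saddle lying on an inner interface $e$. Then it joins the two endpoints of $e$, and it visits all the saddles of some lift along $e$.
\end{lemma}

\begin{proof}
Let $e$ consist of the floor $F$ and the slabs $S,Z$, of colors $s,r$. Put
\[
P_t=\{\sigma_t=s\}\cap S,\qquad Q_t=\{\sigma_t=r\}\cap Z,\qquad B_t=\{\sigma_t=s\}\cap F.
\]
Deleting $F$ and applying \eqref{cut2} on the shorter torus gives
\[
\Delta(P_t)+\Delta(Q_t)+H'(B_t)\le\Delta(\sigma_t)\le\gamma .
\]
Follow the path forward from the given saddle, as long as $B_t\ne\varnothing,F$. At each step at most one of $P_t,Q_t$ changes. So, by induction on $t$ and Lemma \ref{l:stable}, both $\Delta(P_t)$ and $\Delta(Q_t)$ stay in $[0,\gamma)$. Hence $\Delta(\sigma_t)>0$ and $H'(B_t)\le\gamma$. If $H'(B_t)=\gamma$, then $P_t=S$ and $Q_t=Z$, and (C) gives $\sigma_t=\iota_e(B_t)$.

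Anchors have $\Delta\le0$, so $B_t$ eventually reaches some $B\in\{\varnothing,F\}$. Let $t$ be the last time before this with $H'(B_t)=\gamma$. The next flip takes place in $F$. It does not create a third color, since that would raise the energy. So $\sigma_{t+1}=\iota_e(B_{t+1})$, which is in the valley of $\iota_e(B)$. Since the path is elementary, it ends at $\iota_e(B)$.

The same argument applies backward in time. As the two ends are distinct, the part of $(B_t)$ that we have followed joins $\varnothing$ and $F$. Its lift is the required one.
\end{proof}

\begin{proposition}\label{p:dec}
Assume \eqref{H}, and let $\omega$ be a path of height at most $\Gamma$ between two anchors. Then these anchors are also joined by a concatenation of terminal paths and lifts along inner interfaces, all of whose saddles belong to $\omega$.
\end{proposition}

\begin{proof}
We use induction on the number of times at which $\omega=(\sigma_t)$ is at a saddle. There is nothing to prove if the two anchors coincide, which is the case if that number is $0$. If $\omega$ visits the valley of an anchor between two saddles, we split it at that anchor and use induction. So let $\omega$ be elementary. By Lemma \ref{l:transit} we may assume that
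\begin{equation}\label{none}
\omega\text{ visits no saddle lying on an inner interface.}
\end{equation}

\textbf{Step 1.} Suppose that $\zeta=\sigma_0$ is not a stable state. It has color $s$ on a slab $S$ and color $r$ on $S^c$, where by \eqref{H} we may take $S^c$ of thickness at least $m+2$. Let $Q_t=\{\sigma_t=r\}\setminus S$. Let $\tau$ be the first time at which
\[
\text{(i)}\ \ \Delta(\sigma_t^S)\le0\text{ and }\sigma_t^S\ne\zeta,\qquad\text{or}\qquad\text{(ii)}\ \ \Delta(Q_t)\le0\text{ and }Q_t\ne S^c .
\]
By \eqref{cut2}, one of these holds at the end of $\omega$. Only one holds at time $\tau$, because a flip changes at most one of $\sigma_t^S$ and $Q_t$.

Suppose that (ii) holds. By \eqref{cut2}, $(Q_t)_{t\le\tau}$ has height at most $\Gamma$, and $\sigma_t^S=\zeta$ whenever $Q_t$ is a saddle. At such times $Q_t$ is a color class of $\sigma_t$. Lemma \ref{l:thick} and (C) now contradict \eqref{none}.

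So (i) holds. By \eqref{cut2}, $(\sigma_t^S)_{t\le\tau}$ has height at most $\Gamma$. Whenever $\sigma_t^S$ is a saddle we have $Q_t=S^c$, that is, $\sigma_t^S=\sigma_t$. By Lemma \ref{l:erosion} and the definition of $m$, we can continue this path below $\Gamma$ to an anchor $\zeta'\ne\zeta$, keeping the color $r$ outside $S$. Call the resulting path $\pi$. All its saddles belong to $\omega$. If $S$ had thickness at least $m+2$, then Lemma \ref{l:thick}, applied to the class of color $s$ along $\pi$, and (C) would again contradict \eqref{none}. Hence $S$ has thickness $m+1$ and $\pi$ is terminal.

\textbf{Step 2.} Suppose that $\zeta'\ne\br$. Then $\zeta'$ has a color $s'\ne r,s$ on $S$. Along $\pi$, each of the classes of $s$ and $s'$ passes between $S$ and $\varnothing$, so each has energy $\Gamma$ at some time. These two times differ. Otherwise every edge with different colors at its ends would join $s$ to $s'$, although $r$ is present. So $\pi$ is at a saddle at least twice. Go from $\zeta'$ back along $\pi$ to its last saddle, and continue from there along $\omega$. This path is at a saddle fewer times than $\omega$. We apply the induction hypothesis to it and put $\pi$ in front.

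\textbf{Step 3.} Steps 1 and 2 also apply to the reversed path. We are left with the case in which each end of $\omega$ is a stable state, or is joined to one by a terminal path whose saddles belong to $\omega$. Call these stable states $\br$ and $\br'$. If $\br=\br'$ we are done.

Otherwise, note that each end differs from its stable state in at most $(m+1)N\le a(M)N<n_d^*$ sites. So the size of $\{\sigma_t\ne r\}$ passes from below $n_d^*$ to above $N_d-n_d^*>n_d^*$. At the first time it equals $n_d^*$, Lemma \ref{l:central} and (C) show that $\sigma_t$ is a saddle on an interface with thicknesses $a(M)$ and $M-1-a(M)$. Both exceed $m$ by \eqref{H}, which contradicts \eqref{none}.
\end{proof}

\section{Study of the set of all minimal gates}\label{s:gates}

\begin{proof}[Proof of Theorem \ref{t:gates}]
Let $W$ be a set of saddles. Say that $W$ \emph{blocks} $e$ if $\iota_e^{-1}(W)$ is a gate of the Ising model on $\Lambda'$. Assume that $\Lambda$ is non-resonant, or that all elements of $W$ lie on inner interfaces. We claim that $W$ is a gate if and only if the blocked edges separate $\br$ from $\cB$ in $\mathbb G$.

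Given a route of unblocked edges from $\br$ to $\cB$, choose along each edge a lift that avoids $W$. Slabs of thickness $m$ are joined to the corresponding stable states below $\Gamma$. So the lifts combine into an optimal path avoiding $W$.

Conversely, apply Proposition \ref{p:dec} to an optimal path avoiding $W$. The lifts in the concatenation run along unblocked edges. Consider a terminal piece, with color $t$ outside the slab $S$. Each of its ends is either $\mathbf t$, or an anchor $\zeta$ with a color $s\ne t$ on $S$. In $\mathbb G$, such a $\zeta$ is joined to $\mathbf t$ by the two edges that correspond to the outer floors of $S$. These edges are not inner, so they are unblocked if $W$ lies on inner interfaces. If $\Lambda$ is non-resonant, we apply the definition to the class of color $s$, which passes between $S$ and $\varnothing$. By (C), the piece visits all the saddles of a lift along one of the two edges, so that edge is unblocked. In both cases we obtain a route of unblocked edges from $\br$ to $\cB$, and the claim follows.

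A saddle lies on at most one interface. Hence $W$ is a minimal gate exactly when it has the form \eqref{gate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:union}]
An edge belongs to a minimal separating set if and only if it lies on a self-avoiding route from $\br$ that meets $\cB$ only at its end. The subgraphs of $\mathbb G$ belonging to different pairs of colors meet only in stable states. Each edge with colors $t,t'$ lies on a route from $\mathbf t$ to $\mathbf t'$ along which the slab of color $t'$ grows at every step. So such an edge belongs to a minimal separating set exactly when $\mathbf t,\mathbf t'$ are not both in $\cB$. With Theorem \ref{t:gates}(a), this proves (a).

The same argument, after contracting the edges that are not inner, gives the inclusion $\supseteq$ in (b). For the reverse inclusion, take an optimal path with a minimal set of saddles. Apply Proposition \ref{p:dec}, and replace each piece by a piece of the same kind whose saddles form a minimal subset of those of the original piece. By minimality, the total set of saddles does not change. So each saddle is in $\iota_e(\cG')$ for an inner $e$, or lies on a terminal path with a minimal set of saddles.

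It remains to show, for $q=2$, that all saddles of such a terminal path $\pi$ from $\varnothing$ to $S$ are essential. Continue $\pi$ by lifts that enlarge $S$ along inner interfaces, and then by a terminal path to $\Lambda$. Consider any optimal path using only these saddles. Apply Proposition \ref{p:dec} to it and erase the loops in the sequence of anchors. The result begins with a terminal path from $\varnothing$ to a slab of thickness $m+1$, followed by a lift. This lift runs along one of the chosen interfaces, so the slab is $S$. The saddles of the first piece are subsets of $S$, hence belong to $\pi$. By minimality they are all the saddles of $\pi$, which are therefore essential.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cross}]
The component of $\br$ in $\{H\le\Gamma\}$ is a cycle and contains $\cB$. Except with probability $e^{-c\beta}$, a Metropolis chain visits every state of a cycle before leaving it \cite[Chapter 6]{OV}. On this event, the trajectory stopped at $\cB$ is an optimal path.
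\end{proof}

\section{The critical thickness}\label{s:thick}

Write $D=d-1$, $g=g_{d-1}$ and $h=H'/2$. Let $P$ be a subset of a slab $S$ of thickness $j$, with floors $P_1,\dots,P_j$ and with $u$ empty columns. Then
\begin{equation}\label{hole}
\tfrac12\Delta(P)\ge\sum_{z=1}^jh(P_z)-u,
\end{equation}
with equality if and only if every column of $P$ is an arc.

\begin{lemma}\label{l:core}
Let $j\ge2$ and $u_0\ge1$, and let $\varphi$ be non-decreasing on $\{0,\dots,u_0\}$ with $\varphi(0)=0$. Assume that
\begin{itemize}
\item[\rm(i)] $h(B)\ge\varphi(u)$ whenever $B\subseteq\Lambda'$, $u\le u_0$ and $u\le|B|\le N/2$;
\item[\rm(ii)] $(j-1)\varphi(u)>u$ for $1\le u\le u_0$;
\item[\rm(iii)] $j\varphi(u_0)-u_0\ge g$.
\end{itemize}
Then $m<j$. Moreover, $\Lambda$ is non-resonant if $m=j-1$, the inequality in {\rm(iii)} is strict, and
\begin{itemize}
\item[\rm(iv)] every $B\subseteq\Lambda'$ with $|B|\le N/2$ and $h(B)<\varphi(u_0)$ is joined to $\varnothing$ in $\Lambda'$ below $\gamma$.
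\end{itemize}
\end{lemma}

\begin{proof}
Stop a path of subsets of $S$ from $S$ to $\varnothing$ as soon as $u=u_0$ or some floor misses $n_{d-1}^*$ sites. At that time each floor misses between $u$ and $N/2$ sites, so $h(P_z)\ge\varphi(u)$. In the first case \eqref{hole} and (iii) give $\Delta\ge\gamma$. In the second case Proposition \ref{p:iso} gives $\frac12\Delta\ge g+(j-1)\varphi(u)-u\ge g$. Hence $m<j$.

For the second claim, take such a path of height $\Gamma$. Stop it as soon as some floor $P_z$ is joined to $\varnothing$ in $\Lambda'$ below $\gamma$. Before that time, and as long as $u\le u_0$, every floor has $h\ge\varphi(u)$. This follows from (i) if the floor is at least half full, and from (iv) otherwise. By the strict form of (iii), $u$ stays below $u_0$. Therefore
\[
g\ge\tfrac12\Delta(P)\ge h(P_z)+(j-1)\varphi(u)-u .
\]
So $h(P_z)\le g$. If equality holds, then $u=0$ by (ii). By \eqref{hole} the other floors, which are non-empty, are then full, and the columns are arcs, so $z$ is an outer floor. Thus the path followed by $P_z$, completed below $\gamma$, joins $\Lambda'$ to $\varnothing$ at height $\gamma$, and the given path visits all the saddles of its lift.
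\end{proof}

\begin{lemma}\label{l:H}
Condition \eqref{H} holds if $M\ge15$, and if $M\ge\max\{7,K_{d-1}+2\}$.
\end{lemma}

\begin{proof}
We need $m<a(M)$. By \eqref{mbound} we may assume $a(K_{d-1})=a(M)=a\ge7$. Apply Lemma \ref{l:core} with $j=a$, $u_0=3N_{d-2}$ and $\varphi(u)=N_{d-2}f_{K_{d-1}}(u/N_{d-2})$. Proposition \ref{p:iso} gives (i). Since $af_{K_{d-1}}(3)-3=3(a-3)/(a+1)\ge\frac32$, we get (iii), and (ii) follows by concavity.
\end{proof}

Let $\varphi_D(u)$ be half the least edge boundary of a set of $u$ sites in $\Z^D$. We use the following result of Ahlswede and Bezrukov \cite{AB}; see also \cite{BL}. Start from one site and repeatedly add a layer to a largest face of the current box, filling each layer by the same rule in dimension $D-1$. Then, for every $u$, the first $u$ sites form a minimizer. We call these sets \emph{quasi-cubes}. In particular $\varphi_D$ is non-decreasing, $\varphi_2(u)=\lceil2\sqrt u\rceil$, and $\varphi_D(u)\le C_Du^{1-1/D}$. The Loomis--Whitney inequality gives $\varphi_D(u)\ge Du^{1-1/D}$.

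\begin{lemma}\label{l:max}
We have $\max_u(j\varphi_D(u)-u)=\Pi_D(j)$, and the maximum is attained at some positive $u_D\le((D-1)j+1)^D$.
\end{lemma}

\begin{proof}
For $D=1$ take $u_1=1$. Let $D\ge2$. If a quasi-cube consists of a box $R$ and $v$ sites of the next layer, then
\[
j\varphi_D(u)-u=\big[j\varphi_D(|R|)-|R|\big]+\big[j\varphi_{D-1}(v)-v\big].
\]
Completing a layer with sides $l_1,\dots,l_{D-1}$ changes the first bracket by $(j\sum_i1/l_i-1)\prod_il_i$. So this bracket is largest for the cube of side $l=(D-1)j$, where it equals $(D-1)^{D-1}j^D$. By induction the second bracket is largest at $v=u_{D-1}\le l^{D-1}$. Take $u_D=l^D+u_{D-1}$.
\end{proof}

The next lemma is proved in Appendix \ref{a:small}.

\begin{lemma}\label{l:small}
For $D\ge3$ there is $\delta=\delta(D)>0$ such that $h(B)\ge\varphi_D(u)$ whenever $B\subseteq\Lambda'$, $u\le\delta K_1^D$ and $u\le|B|\le N/2$.
\end{lemma}

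\begin{proof}[Proof of Theorem \ref{t:thick}]
\textbf{Step 1: opening a hole.} Suppose that $\Pi_D(j)\le g$. The assumptions give $Dj\le K_1$. In a slab of thickness $j$, empty the columns one by one, each from the top down, so that the empty columns form a growing quasi-cube. When $u$ columns have been emptied, $\frac12\Delta\le j\varphi_D(u)-u\le\Pi_D(j)$.

While the hole grows from $B$ to $B'$, the intermediate values of $\frac12\Delta$ are $ih(B')+(j-i)h(B)-|B|$ with $0<i<j$. Since $h$ takes integer values, they do not exceed the larger of the two end values. When the hole is a cube of side $Dj$ we have $\Delta\le0$, and Lemma \ref{l:erosion} completes the path to $\varnothing$ below $\Gamma$.

Thus $\Pi_D(j)<g$ implies $m\ge j$. If $\Pi_D(m+1)=g$, this \emph{hole path} for $j=m+1$ has height $\Gamma$. None of its saddles lies on an interface, since from the second flip on at least two floors are incomplete. So $\Lambda$ is resonant. Under \eqref{H}, form an optimal path from two hole paths and lifts along inner interfaces. By Proposition \ref{p:dec}, a minimal set of saddles contained in it meets $\cT$. This gives an essential saddle on one of the hole paths.

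Now let $j$ be the least integer with $\Pi_D(j)\ge g$. It remains to check (i)--(iv) of Lemma \ref{l:core} for $\varphi=\varphi_D$, with (iii) strict when $\Pi_D(j)>g$.

\textbf{Step 2: $d=3$.} Here $g=K_1+1$. If $K_1\ne5$, take $u_0=j(j-1)+1$. Then $\varphi(u_0)=2j\le K_1$ and $j\varphi(u_0)-u_0=\Pi_2(j)$. If $K_1=5$, then $j=3$ and we take $u_0=2$, so that $j\varphi(u_0)-u_0=7>g$. This gives (iii), and (ii) holds because $u_0<4(j-1)^2$.

Let $|B|\le N/2$ and $h(B)<K_1$. Then $B$ has a constant line in each of the two directions, and these lines are both empty or both full. If they are full, counting the lines that meet $B^c$ gives $h(B)\ge2\sqrt{N/2}>K_1$, which is false. So they are empty, and counting the lines that meet $B$ gives $h(B)\ge\lceil2\sqrt{|B|}\rceil$. This proves (i). Lemma \ref{l:erosion}, applied in $\Lambda'$, proves (iv).

\textbf{Step 3: $d\ge4$.} The assumption forces $K_1\ge1/\varepsilon_d$, so $K_1$ and $j$ are large when $\varepsilon_d$ is small. Take $u_0=u_D$ from Lemma \ref{l:max}, which gives (iii). Condition (ii) holds because $u_0^{1/D}\le(D-1)j+1<D(j-1)$. Since $(j-1)^D<g$, we have $u_0\le CN_{d-2}\le C\varepsilon_dK_1^D$ with $C=C(d)$. So Lemma \ref{l:small} gives (i).

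A set $B$ as in (iv) has $|B|<u_0$, by (i). Some floor of $\Lambda'$ therefore contains at most $u_0/K_1$ of its sites. While we empty this floor, $h$ stays below $\varphi(u_0)+Du_0/K_1$, which is less than $N_{d-2}$ for large $K_1$. Lemma \ref{l:erosion} in $\Lambda'$ now gives (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:explicit}]
The transition $S\to\varnothing$ within a slab does not depend on the longest side. So Theorem \ref{t:union}(b) extends the planar description $\cG_2$ from $K_1<K_2$ to $K_1=K_2$. Now apply Theorems \ref{t:union}(a) and \ref{t:thick} successively in dimensions $3,\dots,d$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{l:one}}\label{a:one}
Write $f=f_L$, $a=a(L)$ and $\kappa=\kappa_L$.

\medskip\noindent\textbf{The case $K<L$.} The sum $\sum_sb(c_s)$ is the range $R$. With $J=Kf(v/K)-\sum_kf(t_k)$, we must show that $J\le R-\chi_K(v)$. If $R\le1$, both sides vanish. If $R>K$, then $J\le K\le R-1$. So let $2\le R\le K$. The linear interpolation of $f(x)+\kappa x^2/2$ between the integers is convex, so
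\[
J\le\frac\kappa2\sum_k(t_k-v/K)^2\le\frac{KR^2}{4a(a+1)} .
\]
If $K\le2a$, this is at most $R^2/(R+2)\le R-1$. There remains the case $K=2a+1=L-1$.

If $a=1$, then $f=1$ on $\{1,2,3\}$, and at least one entry lies in this set. This gives $J\le R-1$ unless the tuple is a permutation of $(2,0,0)$ or $(2,4,4)$. For those, $J=1=R-1$.

Let $a\ge2$, and note that $4a(a+1)=K^2-1$. If $R\le K-2$, then $R^2/(R-1)\le K-1+1/(K-3)\le(K^2-1)/K$, and we are done. Otherwise $\rho=L-R$ is $1$ or $2$, and we need $J\le K-\rho$. If no entry is $0$ or $L$, then $\sum_kf(t_k)\ge Kf(1)\ge2$, which suffices. If some entry is $0$ or $L$, we may assume by symmetry that all entries lie in $[0,R]$. There $f(t)\ge tf(\rho)/R$ by concavity. Since $f(\rho)\le\rho a\kappa\le R\kappa$, the function $f(x)-xf(\rho)/R$ is largest at $x=a$. Hence
\[
J\le K\big(1-af(\rho)/R\big)\le K-af(\rho)\le K-\rho .
\]

\noindent\textbf{The case $K=L$.} Let $Y\subseteq\{0,\dots,K-1\}^2$ be the Young diagram with row lengths $t_k$. Its column lengths are the $c_s$. Put $\theta(x)=x-1$ if $K$ is even and $x\ge K/2$, and $\theta(x)=x$ otherwise. Then $f(x+1)-f(x)=\kappa(a-\theta(x))$. So the left side of the lemma equals $\kappa(2av-E(Y))$, where
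\[
E(Y)=\sum_{(x,y)\in Y}\big(\theta(x)+\theta(y)\big).
\]
The right side is the same expression for the diagram $Y_v$ of $v$ cells filled row by row. We must show that $E(Y)\le E(Y_v)$.

Lindsey's theorem \cite{Lin} states that, in the product of two complete graphs on $p$ vertices, the set filled row by row spans the most edges among the sets of its size. For a diagram of $n$ cells in a $p\times p$ square, this says that
\[
\sum(x+y)\le\ell_p(n):=\sum_{i=0}^{n-1}\big((i\bmod p)+\lfloor i/p\rfloor\big).
\]
This settles odd $K$. We also note that $n\mapsto\sum_{i<n}(i\bmod p)$ is superadditive, so that
\begin{equation}\label{super}
\ell_p(n+n')\ge\ell_p(n)+\ell_p(n')+n\lfloor n'/p\rfloor .
\end{equation}

Let $K=2p$. Passing to complements, we may assume $v\le2p^2$. Cut the square into four $p\times p$ blocks, containing $v_{00},v_{10},v_{01},v_{11}$ cells of $Y$. Put $w=v-v_{00}$, and let $w^*\le p^2$ be the corresponding number for $Y_v$. If $w\ge w^*$, then
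\[
E(Y)\le\ell_K(v)-w\le\ell_K(v)-w^*=E(Y_v).
\]
Let $w<w^*$. If $Y$ meets $k$ columns and $k'$ rows of the last block, then $v_{10}\ge kp$ and $v_{01}\ge k'p$. Hence $v_{10}\lfloor v_{01}/p\rfloor\ge pv_{11}$. Lindsey's theorem in each block and \eqref{super} give
\[
E(Y)\le\sum_{i,i'}\ell_p(v_{ii'})+(p-1)(w+v_{11})\le\ell_p(v-w)+\ell_p(w)+(p-1)w=:\Theta(w).
\]
Moreover $E(Y_v)=\Theta(w^*)$. The terms $i\bmod p$ contribute at most $\sum_{i<v}(i\bmod p)$ to $\Theta$. Equality holds at $w^*$, because $p$ divides $w^*$ or $v-w^*$. When $w$ increases by one, the remaining terms change by $\lfloor w/p\rfloor-\lfloor(v-w-1)/p\rfloor+p-1$, which is non-negative since $v-w\le p^2$. Hence $\Theta(w)\le\Theta(w^*)$. \qed

\subsection{Proof of Lemma \ref{l:small}}\label{a:small}
Below, $c>0$ denotes constants that depend only on $D$. We may assume $u\ge1$, so that $K_1$ is large when $\delta$ is small. Pushing the sites of every line towards the origin does not increase $h$. So we may assume that $B$ is a down-set in the box $\prod_{i\le D}[0,K_i)$. Then $h(B)$ is the number of boundary edges of $B$ inside this box. Put $n=|B|$.

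By the inequality of Bollob\'as and Leader \cite{BL}, a set $A$ that fills at most half of a $D$-dimensional cubic grid has at least $|A|^{1-1/D}$ boundary edges in that grid. Consider the translates of $[0,K_1)^D$ inside the box. If $B$ fills at most half of each of them, we cover the box by such translates, using each site at most $2^D$ times, and get $h(B)\ge cn^{1-1/D}$. Otherwise we slide a cube that is more than half full to the far corner, where $B$ has density at most $1/2$. On the way we meet a cube with density in $[\frac12-\frac1{K_1},\frac12]$. In both cases
\[
h(B)\ge c\min\{n,K_1^D\}^{1-1/D}.
\]
It therefore suffices to prove $h(B)\ge\varphi_D(n)$ when $n\le\delta'K_1^D$, for a small $\delta'$. For larger $n$ the last bound gives the lemma, once $\delta$ is small enough.

Choose a direction in which $B$ contains the largest number $y$ of full lines. Let $K$ be its length, and let $y_1\ge\dots\ge y_K=y$ be the sizes of the slices orthogonal to it. Regarding $B$ as a subset of $\Z^D$ raises $h$ by the number of full lines. So we are done if $y=0$, and in general
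\begin{equation}\label{slices}
h(B)+Dy\ge y_1+\sum_l\varphi_{D-1}(y_l).
\end{equation}
Note that $y\le n/K\le\delta'K^{D-1}$.

If $y_1<4n/K$, the sum in \eqref{slices} is at least
\[
n\,y_1^{-1/(D-1)}\ge n^{1-1/D}\Big(\frac K{4n^{1/D}}\Big)^{1/(D-1)} .
\]
For small $\delta'$ this exceeds $\varphi_D(n)+Dy$, because $y\le n^{1-1/D}$.

If $y_1\ge4n/K$, merge the numbers $y_l$ with $l>K/2$ in pairs. There are at least $K/5$ pairs, and each has sum at most $y_1$. The two $(D-1)$-dimensional quasi-cubes of a pair both contain a corner cube of side $\lfloor y^{1/(D-1)}\rfloor$. Gluing them back to back shows that the merge lowers $\sum_l\varphi_{D-1}(y_l)$ by at least $cy^{1-1/(D-1)}$. The total saving is at least $cKy^{1-1/(D-1)}$, which is at least $Dy$ for small $\delta'$. Finally, stack quasi-cubes of the new sizes in decreasing order. This gives a set of $n$ sites in $\Z^D$, and shows that $\varphi_D(n)\le y_1+\sum_l\varphi_{D-1}(y_l)-Dy\le h(B)$. \qed

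\end{document}
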